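\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
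\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\title{The arithmeticity problem for automorphism groups\\ of polycyclic-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polycyclic-by-finite groups $\Gamma$ have an arithmetic automorphism group. The only obstruction is a non-negative integer $\delta(\Gamma)$, which is read off from the algebraic hull. It is computable and depends only on the profinite completion of $\Gamma$. We also show that $\Aut(\Gamma)$ is arithmetic as soon as it is commensurable with an arithmetic group, which answers a question of Baues and Grunewald. The proofs rest on a criterion which, for a class of integral linear groups, reduces abstract arithmeticity to that of the solvable radical. This class also contains the quotients of $\Aut(\Gamma)$ by polycyclic normal subgroups and the integral linear extensions of polycyclic groups by lattices of higher rank.
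\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}

An abstract group is \emph{arithmetic} if, for some linear algebraic $\QQ$-group $\cG$, it is isomorphic to a subgroup of $\cG(\QQ)$ commensurable with $\cG(\ZZ)$.

Let $\Gamma$ be polycyclic-by-finite. Baues and Grunewald \cite{BG} proved that $\Out(\Gamma)$ is always arithmetic. For $\Aut(\Gamma)$ the answer depends on $\Gamma$. It is positive for nilpotent groups, by work of Auslander and Baumslag (see \cite[Chapter 6]{Segal}), and further sufficient conditions appear in \cite[Chapter 8]{Segal} and \cite[Theorem 1.9]{BG}. On the other hand, \cite[Theorem 1.2]{BG} exhibits a group of Hirsch length four for which it is negative. Der\'e and Pengitore \cite{DP} have carried part of this theory over to solvable groups of finite abelian ranks. We give a condition which is both necessary and sufficient.

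To state it, let $\tau_\Gamma$ be the largest finite normal subgroup of $\Gamma$, and let
\[
\bH=\bU\rtimes\bS
\]
be the algebraic hull of $\Gamma/\tau_\Gamma$ (see Section \ref{sec:hull}). Here $\bU$ is the unipotent radical and $\bS$ is a $\QQ$-subgroup whose identity component $\bT$ is a torus. Let $\fu$ be the Lie algebra of $\bU$. Let $\ff\subseteq\fu$ be the Lie algebra of the Zariski closure of the Fitting subgroup. For an $\bS$-module $M$, we write $[\bS,M]$ for the sum of its non-trivial irreducible submodules.

Let $\fz$ be the space of $\bS$-fixed vectors in the centre of $\fu$. Let $\fd$ be the space of derivations of $\fu$ which commute with $\bS$ and take values in $\ff$. We put
\begin{equation}\label{eq:c}
\fc=\{\,x\in[\bS,\fu^{\bT}]\ \mid\ [x,\fu]\subseteq\fz,\ \ Dx=0\text{ for all }D\in\fd\,\}
\end{equation}
and
\[
V=[\bS,\fu/\ff],\qquad V_0=(\fc+\ff)/\ff\subseteq V,\qquad \bT'=[\bS,\bT].
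\]
Thus $\bT'$ is a subtorus of $\bT$. We shall see that always
\begin{equation}\label{eq:ineq}
\dim V_0\ \le\ \dim V\ \le\ \rank_\RR\bT'.
\end{equation}
We define the \emph{defect} of $\Gamma$ by
\[
\delta(\Gamma)=\rank_\RR\bT'-\dim V_0 .
\]
Finally, $\Rad(\Lambda)$ denotes the largest solvable-by-finite normal subgroup of a group $\Lambda$. For every group to which we apply this notation, it exists and is polycyclic-by-finite.

\begin{theorem}\label{thm:main}
For a polycyclic-by-finite group $\Gamma$ the following are equivalent:
\begin{itemize}
\item[i)] $\Aut(\Gamma)$ is arithmetic.
\item[ii)] $\Aut(\Gamma)$ is commensurable with an arithmetic group.
\item[iii)] $\Rad(\Aut(\Gamma))$ is arithmetic.
\item[iv)] $\delta(\Gamma)=0$.
\end{itemize}
\end{theorem}

There are therefore exactly two ways in which arithmeticity can fail, one for each inequality in \eqref{eq:ineq}. The right hand inequality is strict when $\Gamma$ supplies too few units of the torus $\bT'$. The left hand one is strict when the unipotent parts of certain inner automorphisms cannot be moved into the centre of the Zariski closure of $\Aut(\Gamma)$. Each failure occurs without the other, see Section \ref{sec:examples}. That there are at least two kinds of failure was pointed out in \cite[Section 12.2]{BG}.

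For general groups the implication ii) $\Rightarrow$ i) is false, by examples of Grunewald and Platonov \cite{GP1}. After Proposition 1.6 of \cite{BG} it is left open whether this can happen for the commensurable groups $\Aut(\Gamma)$ and $\Aut(\Gamma/\tau_\Gamma)$. Since $\delta(\Gamma)=\delta(\Gamma/\tau_\Gamma)$, it cannot:

\begin{corollary}\label{cor:tau}
$\Aut(\Gamma)$ is arithmetic if and only if $\Aut(\Gamma/\tau_\Gamma)$ is arithmetic.
\end{corollary}

The explicit form of the defect has two further consequences.

\begin{theorem}\label{thm:prof}
Polycyclic-by-finite groups with isomorphic profinite completions have the same defect. In particular, the finite quotients of $\Gamma$ determine whether $\Aut(\Gamma)$ is arithmetic.
\end{theorem}

\begin{theorem}\label{thm:alg}
There is an algorithm which, given a finite presentation of a polycyclic-by-finite group $\Gamma$, computes $\delta(\Gamma)$ and so decides whether $\Aut(\Gamma)$ is arithmetic.
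\end{theorem}

An algorithm of de Graaf, Detinko and Flannery \cite{GDF} tests whether a solvable matrix group is arithmetic in a given algebraic group. In Theorem \ref{thm:alg} no ambient group is prescribed, and $\Aut(\Gamma)$ need not be solvable.

\subsection{Outline of the proofs and further results}

To decide abstract arithmeticity one has to control all linear representations of a group at once. Superrigidity is not available for this purpose, since $\Aut(\Gamma)$ may map onto $\GL(2,\ZZ)$. We show that a single representation suffices, provided one divides by the centre.

\begin{theorem}\label{thm:crit}
Let $\Lambda\le\GL(n,\ZZ)$ have Zariski closure $\cG$, and put $\cD=[\cG^\circ,\cG^\circ]$. Assume that $\Lambda\cap\cD$ has finite index in $\cD(\ZZ)$. Then the following are equivalent:
\begin{itemize}
\item[i)] $\Lambda$ is arithmetic as an abstract group.
\item[ii)] $\Lambda$ is commensurable with an arithmetic group.
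\item[iii)] $\Rad(\Lambda)$ is arithmetic.
\item[iv)] The image of $\Lambda\cap\cG^\circ$ in $\cG^\circ/Z(\cG^\circ)$ is an arithmetic subgroup.
\end{itemize}
\end{theorem}

This is proved in Section \ref{sec:sat}. The hypothesis is automatic for polycyclic groups, whose arithmeticity was analysed by Grunewald and Platonov \cite{GP2,GP3}. What we need here is the case of an arbitrary semisimple part. We also use the device of trading a central torus for a vector group, which is taken from \cite[Section 10]{BG} and is traced there to Grunewald and Platonov.

The structure theory of \cite{BG} shows that the criterion applies to $\Aut(\Gamma)$. In Section \ref{sec:aut} we compute the relevant part of the centre of its Zariski closure, and this turns condition iv) into $\delta(\Gamma)=0$. The criterion also covers the groups which lie between $\Aut(\Gamma)$ and $\Out(\Gamma)$.

\begin{theorem}\label{thm:quot}
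Let $N$ be a polycyclic-by-finite normal subgroup of $\Aut(\Gamma)$. Then conditions i), ii), iii) of Theorem \ref{thm:crit} are equivalent for $\Lambda=\Aut(\Gamma)/N$. They hold if $\delta(\Gamma)=0$.
\end{theorem}

Together with the theorems of Margulis, it gives an arithmeticity criterion for groups with radical. For earlier work on lattices in such groups see Mostow \cite{Mostow}. By a \emph{higher rank lattice} we mean an irreducible lattice in a connected linear semisimple Lie group of real rank at least two without compact factors.

\begin{theorem}\label{thm:lattice}
Let $\Lambda\le\GL(n,\ZZ)$, and assume that $\Lambda/\Rad(\Lambda)$ is commensurable with a finite direct product of higher rank lattices. Then $\Lambda$ is arithmetic if and only if $\Rad(\Lambda)$ is arithmetic.
\end{theorem}

Theorems \ref{thm:prof} and \ref{thm:alg} are proved in Section \ref{sec:inv}. In Section \ref{sec:examples} we compute defects and obtain:

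\begin{corollary}\label{cor:ex}
Let $\Gamma$ be polycyclic-by-finite.
\begin{itemize}
\item[i)] If $\Gamma$ has Hirsch length at most three, then $\Aut(\Gamma)$ is arithmetic.
\item[ii)] $\Gamma$ is nilpotent-by-finite if and only if every group commensurable with $\Gamma\times\Gamma\times\ZZ$ has an arithmetic automorphism group.
\end{itemize}
\end{corollary}

These results complete the work of \cite{BG} on $\Aut(\Gamma)$, but they do not supersede it: its structure theorem is our main input. We also prove nothing about the broader questions raised there, which concern spaces with non-trivial higher homotopy groups and finite extensions of groups of type $WF$.

\section{Prerequisites}

\subsection{Algebraic and arithmetic groups}

Unless stated otherwise, algebraic groups are linear and defined over $\QQ$, and so are their homomorphisms. We write $\cG^\circ$ for the identity component and $Z(\cG)$ for the centre. A subgroup $\Lambda\le\cG(\QQ)$ is called \emph{integral} if $\Lambda\cap\cG(\ZZ)$ has finite index in $\Lambda$. Two abstract groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

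We use the following standard facts, see \cite{Borel,PR,Segal}.
\begin{itemize}
\item[\bf AG1:] If subgroups $A,B$ of an algebraic group have connected Zariski closures $\cA,\cB$, then $[A,B]$ is Zariski-dense in $[\cA,\cB]$.
\item[\bf AG2:] Let $\cG$ be connected with solvable radical $\cR$. Then $[\cG,\cR]$ is unipotent and is the identity component of $\cR\cap[\cG,\cG]$. In particular, a central torus has finite intersection with $[\cG,\cG]$.
\item[\bf AR1:] Homomorphisms preserve integral subgroups. Surjective homomorphisms preserve arithmetic subgroups.
\item[\bf AR2:] Let $\cN$ be normal in $\cG$. An integral subgroup $\Lambda$ is arithmetic in $\cG$ if and only if $\Lambda\cap\cN$ is arithmetic in $\cN$ and the image of $\Lambda$ is arithmetic in $\cG/\cN$.
\item[\bf AR3:] An integral subgroup of a unipotent group is arithmetic if and only if it is Zariski-dense.
\item[\bf AR4:] For a torus $\cT$, the abelian group $\cT(\ZZ)$ has rank $\rank_\RR\cT-\rank_\QQ\cT$.
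\item[\bf AR5:] Solvable-by-finite subgroups of $\GL(n,\ZZ)$ are polycyclic-by-finite and are closed in the congruence topology.
\end{itemize}
Statement AR2 follows from AR1 by counting indices. For the second part of AR5 see \cite[Chapter 4, Theorem 5]{Segal}.

\subsection{The algebraic hull and its automorphisms}\label{sec:hull}

Let $\Gamma$ be polycyclic-by-finite with $\tau_\Gamma=1$. Write $h(\Gamma)$ for its Hirsch length and $F$ for its Fitting subgroup. We quote the following from \cite{BG}.
\begin{itemize}
\item[\bf H1:] $\Gamma$ is a Zariski-dense integral subgroup of an algebraic group $\bH$ whose unipotent radical $\bU$ has dimension $h(\Gamma)$ and contains its own centralizer. These properties determine $\bH$, the \emph{algebraic hull}. We have $\Gamma\cap\bU=F$, and the Zariski closure $\bF$ of $F$ contains $[\bH^\circ,\bH^\circ]$. See \cite[Section 4]{BG}.
\item[\bf H2:] The algebraic automorphisms of $\bH$ form an algebraic group $\Aut_a(\bH)$, which contains $\Aut(\Gamma)$ as an integral subgroup. See \cite[Section 3 and Theorem 1.4]{BG}.
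\item[\bf H3:] Let $\cB\le\Aut_a(\bH)$ consist of the automorphisms which preserve $\bF$ and act trivially on $\bH/\bF$. Let $A\le\Aut(\Gamma)$ consist of those which act trivially on $\Gamma/F$. Then $A$ is an arithmetic subgroup of $\cB$, and $A\cdot\Inn_\Gamma$ has finite index in $\Aut(\Gamma)$. See \cite[Section 9]{BG}.
\item[\bf H4:] Write $\bH=\bU\rtimes\bS$. Then $\cB=\Inn_{\bF}\cdot\cB_{\bS}$, where $\cB_{\bS}$ is the pointwise stabilizer of $\bS$ in $\cB$. See \cite[Section 3.3]{BG}.
\end{itemize}
Restriction identifies $\cB_{\bS}$ with the group of automorphisms of $\bU$ which commute with $\bS$ and are trivial modulo $\bF$. Its Lie algebra is therefore $\fd$. Any two choices of $\bS$ are conjugate under $\bU(\QQ)$, so $\delta(\Gamma)$ is well defined.

For arbitrary polycyclic-by-finite $\Gamma$ we also need the following, from \cite[Section 11.2]{BG}.
\begin{itemize}
\item[\bf H5:] The map $\Aut(\Gamma)\to\Aut(\Gamma/\tau_\Gamma)$ restricts to an isomorphism between subgroups of finite index. The image of $\Fitt(\Gamma)$ has finite index in $\Fitt(\Gamma/\tau_\Gamma)$.
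\end{itemize}

\section{A criterion for abstract arithmeticity}\label{sec:sat}

\subsection{Models}

\begin{definition}
A \emph{model} of a group $\Lambda$ is a homomorphism $\rho:\Lambda\to\cG(\QQ)$, where $\cG$ is an algebraic group, such that:
\begin{itemize}
\item[\bf M1:] $\rho$ is injective on a subgroup of finite index.
\item[\bf M2:] $\rho(\Lambda)$ is integral and Zariski-dense.
\item[\bf M3:] $\rho(\Lambda)\cap\cD$ is arithmetic in $\cD=[\cG^\circ,\cG^\circ]$.
\end{itemize}
We put $\Lambda^\circ=\rho^{-1}(\cG^\circ)$ and $\cG^{\rm ad}=\cG^\circ/Z(\cG^\circ)$. The model is \emph{full} if the image of $\Lambda^\circ$ is arithmetic in $\cG^{\rm ad}$. A group which has a model is called \emph{saturated}.
\end{definition}

We record some immediate properties. By induction of representations, a saturated group embeds in some $\GL(n,\ZZ)$, so it is residually finite. For a residually finite group, M1 just says that $\ker\rho$ is finite. The restriction of a model to a subgroup of finite index is a model with the same $\cG^\circ$, and it is full exactly when the original one is. By AR1, composition with a surjection $\cG\to\cG'$ preserves M2, M3 and fullness. Every arithmetic group has a full model, namely the inclusion into its Zariski closure.

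\begin{lemma}\label{lem:test}
Let $\rho$ be a model, and let $\cN$ be a normal subgroup of $\cG^\circ$ in which $\rho(\Lambda)\cap\cN$ is arithmetic. Then $\rho$ is full if and only if the image of $\Lambda^\circ$ in $\cG^\circ/\cN Z(\cG^\circ)^\circ$ is arithmetic.
\end{lemma}

\begin{proof}
By AR1 and AR2, both conditions say that the image of $\Lambda^\circ$ in $\cG^\circ/Z(\cG^\circ)^\circ$ is arithmetic.
\end{proof}

\begin{lemma}\label{lem:ad}
Let $\pi:\cG_1\to\cG_2$ be a surjective homomorphism of connected groups whose kernel has finite intersection with $[\cG_1,\cG_1]$. Then $\pi^{-1}(Z(\cG_2))=Z(\cG_1)$, so that $\pi$ induces an isomorphism $\cG_1^{\rm ad}\to\cG_2^{\rm ad}$.
\end{lemma}

\begin{proof}
If $\pi(z)$ is central, then $g\mapsto[z,g]$ maps the connected variety $\cG_1$ into the finite set $\ker\pi\cap[\cG_1,\cG_1]$. This map is therefore constant, and $z$ is central. The other inclusion is clear.
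\end{proof}

\begin{lemma}\label{lem:norm}
If $\Lambda$ has a model $\rho$, then it has a model $\rho_1:\Lambda\to\cG_1(\QQ)$ for which $Z(\cG_1^\circ)^\circ$ is unipotent, and which is full if $\rho$ is full.
\end{lemma}

\begin{proof}
Let $\cZ_s$ be the largest central torus of $\cG^\circ$. By AR5, the group $\Lambda/\rho^{-1}(\cD)$ is finitely generated and abelian-by-finite. Take a faithful unipotent integral representation of a free abelian normal subgroup of finite index, and induce it. We obtain an integral representation $\epsilon$ of $\Lambda$ with kernel $\rho^{-1}(\cD)$. Its Zariski closure $\cE$ has a vector group as identity component.

Let $\rho_1:\Lambda\to(\cG/\cZ_s)\times\cE$ have components $\rho$ and $\epsilon$, and let $\cG_1$ be the Zariski closure of its image. The kernel of $\rho_1$ is $\rho^{-1}(\cZ_s\cap\cD)$, which is finite by AG2. As $\cE^\circ$ is commutative,
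\[
[\cG_1^\circ,\cG_1^\circ]=(\cD\cZ_s/\cZ_s)\times\{1\}.
\]
The image of $\rho^{-1}(\cD)$ is arithmetic in this group. Hence $\rho_1$ is a model.

Lemma \ref{lem:ad} applies to both surjections $\cG^\circ\to\cG^\circ/\cZ_s\leftarrow\cG_1^\circ$. It identifies $\cG^{\rm ad}$ with $\cG_1^{\rm ad}$, compatibly with $\rho$ and $\rho_1$, so fullness is preserved. It also shows that $Z(\cG_1^\circ)$ lies in $(Z(\cG^\circ)/\cZ_s)\times\cE^\circ$, whose identity component is unipotent.
\end{proof}

\subsection{Construction of an arithmetic embedding}

\begin{proposition}\label{prop:suff}
A group with a full model is arithmetic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:norm} we may assume that $\cZ=Z(\cG^\circ)^\circ$ is a vector group. Write
\[
\cG^\circ/\cD=\cT\times\cW
\]
with $\cT$ a torus and $\cW$ a vector group. Let $\Delta$ be the image of $\Lambda^\circ$ in this group, and let $\bar\cZ\le\cW$ be the image of $\cZ$. Let $\cW_0$ be the linear span of $\Delta\cap\cW$.

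By Lemma \ref{lem:test}, the image of $\Delta$ in $\cT\times(\cW/\bar\cZ)$ is arithmetic. This has two consequences. First, $\Delta$ projects onto an arithmetic subgroup of $\cT$. Second, $\Delta\cap\cW$ projects onto a lattice in $\cW/\bar\cZ$, so that the natural map
\[
\cZ\longrightarrow\cW/\cW_0
\]
is surjective. This map is $\QQ$-linear and equivariant for the finite group $\Lambda/\Lambda^\circ=\cG/\cG^\circ$. By Maschke's theorem, some invariant $\QQ$-subspace $\cC\le\cZ$ maps isomorphically onto $\cW/\cW_0$. The group $\cC$ is normal in $\cG$, and its image $\bar\cC$ in $\cW$ is a complement to $\cW_0$.

Consider the induced map $\bar\rho:\Lambda\to\cG/\cC$. An element of $\rho(\Lambda)\cap\cC$ maps into $\cW_0\cap\bar\cC=0$, and is therefore trivial. Thus $\ker\bar\rho=\ker\rho$.

The image of $\Delta$ in $\cT\times(\cW/\bar\cC)$ meets the second factor in a Zariski-dense subgroup and has arithmetic projection to the first. It is arithmetic by AR2 and AR3. Now M3 and AR2 show that $\bar\rho(\Lambda)$ is arithmetic in $\cG/\cC$.

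Finally, choose a finite quotient $E$ of $\Lambda$ into which $\ker\rho$ injects. Then $\Lambda$ embeds as an arithmetic subgroup of $(\cG/\cC)\times E$.
\end{proof}

\subsection{The role of the radical}

\begin{lemma}\label{lem:solv}
Let $P$ be solvable-by-finite. Then every homomorphism of $P$ which satisfies M1 and M2 is a model. If one model of $P$ is full, then all are.
\end{lemma}

\begin{proof}
Here $\cG^\circ$ is solvable, so $\cD$ is unipotent, and M3 follows from AG1 and AR3.

Let $\rho_i:P\to\cG_i(\QQ)$, $i=1,2$, be models. Let $\cG$ be the Zariski closure of the image of $\rho=(\rho_1,\rho_2)$. By the first part, $\rho$ is a model. Let $\cK_i$ be the intersection of $\cD=[\cG^\circ,\cG^\circ]$ with the kernel of the surjection $\cG^\circ\to\cG_i^\circ$. It is a unipotent $\QQ$-group. By M3, the group $\rho(P)\cap\cK_i$ is arithmetic in $\cK_i$. But it is finite, because $\ker\rho_i$ is finite. Hence $\cK_i=1$.

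Lemma \ref{lem:ad} now gives isomorphisms $\cG_1^{\rm ad}\cong\cG^{\rm ad}\cong\cG_2^{\rm ad}$. They identify the images of a subgroup of finite index in $P$.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $\rho$ be a model of $\Lambda$, let $\cR$ be the solvable radical of $\cG^\circ$, and put $P=\rho^{-1}(\cR)$. Then:
\begin{itemize}
\item[i)] $\Rad(\Lambda)$ exists, is polycyclic-by-finite, and contains $P$ with finite index.
\item[ii)] $\rho:P\to\cR(\QQ)$ is a model of $P$.
\item[iii)] This model is full if and only if the model of $\Lambda$ is full.
\end{itemize}
\end{lemma}

\begin{proof}
i) A solvable-by-finite normal subgroup of $\Lambda$ has finite normal image in $\cG/\cR$. This image lies in the centralizer of the semisimple group $(\cG/\cR)^\circ$. That centralizer is finite, and its preimage in $\Lambda$ is $\Rad(\Lambda)$. Now apply AR5.

ii) The group $\cN=[\cG^\circ,\cR]$ is unipotent and lies in $\cD$. So $\rho(P)\cap\cN$ is arithmetic and Zariski-dense in $\cN$. Since $\cD$ maps onto $\cG^\circ/\cR$, it follows from M3 and AR1 that $(\rho(\Lambda)\cap\cD)\cdot\rho(P)$ has finite index in $\rho(\Lambda)$. Thus $P$ and $\Lambda^\circ$ have commensurable images in $\cG^\circ/\cD$. By AG2, the map $\cR/\cN\to\cG^\circ/\cD$ is an isogeny. Hence $\rho(P)$ is Zariski-dense in $\cR$, and Lemma \ref{lem:solv} applies.

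iii) Let $\mathfrak l$ be a semisimple Levi subalgebra of $\Lie\cG$, and let $\mathfrak y$ be the centre of $\Lie\cR$. Then $\mathfrak y=\mathfrak y^{\mathfrak l}\oplus[\mathfrak l,\mathfrak y]$. The first summand is the centre of $\Lie\cG$, and the second lies in $\Lie\cN$. Therefore $\cN Z(\cR)^\circ=\cN Z(\cG^\circ)^\circ$, and
\[
\cR/\cN Z(\cR)^\circ\longrightarrow\cG^\circ/\cD Z(\cG^\circ)^\circ
\]
is an isogeny. It carries the image of $P$ onto a subgroup of finite index in the image of $\Lambda^\circ$. Apply Lemma \ref{lem:test} on both sides.
\end{proof}

The next result contains Theorem \ref{thm:crit}.

\begin{theorem}\label{thm:sat}
Let $\rho$ be any model of $\Lambda$. The following are equivalent: i) $\Lambda$ is arithmetic; ii) $\Lambda$ is commensurable with an arithmetic group; iii) $\Rad(\Lambda)$ is arithmetic; iv) $\rho$ is full.
\end{theorem}

\begin{proof}
Proposition \ref{prop:suff} gives iv) $\Rightarrow$ i), and i) $\Rightarrow$ ii) is trivial.

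Assume ii). After passing to a subgroup of finite index, $\Lambda$ has a full model $\sigma$ in addition to $\rho$. Lemma \ref{lem:rad} attaches to these models two subgroups of finite index in $\Rad(\Lambda)$. Let $P$ be their intersection. Then $\sigma|_P$ is full by Lemma \ref{lem:rad}, so $\rho|_P$ is full by Lemma \ref{lem:solv}. A second application of Lemma \ref{lem:rad} shows that $\rho$ is full.

Finally, $\rho$ restricts to a model of $\Rad(\Lambda)$, which is full exactly when $\rho$ is. The equivalence of i) and iv) for $\Rad(\Lambda)$ therefore gives iii) $\Leftrightarrow$ iv).
\end{proof}

\subsection{Quotients and extensions}

\begin{proposition}\label{prop:quot}
Let $N$ be a polycyclic-by-finite normal subgroup of a saturated group $\Lambda$. Then $\Lambda/N$ is saturated. If $\Lambda$ is arithmetic, then so is $\Lambda/N$.
\end{proposition}

\begin{proof}
Every such quotient is residually finite, by AR5. Let $\rho$ be a model of $\Lambda$.

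Suppose first that the Zariski closure $\cN$ of $\rho(N)$ has unipotent identity component. By AR3, $N$ has finite index in $\rho^{-1}(\cN)$. So $\Lambda/N\to\cG/\cN$ has finite kernel and is a model.

In general $\cN^\circ$ lies in the solvable radical, so $\cM=[\cG^\circ,\cN^\circ]$ is unipotent. Put $N_1=N\cap\rho^{-1}(\cM)$. By AG1, $\rho(N_1)$ is Zariski-dense in $\cM$. The first case gives a model $\Lambda/N_1\to\cG/\cM$. By the definition of $\cM$ and by M1, a subgroup of finite index in $N/N_1$ is centralized by a subgroup of finite index in $\Lambda/N_1$. Replace the model by one as in Lemma \ref{lem:norm}. In the new model the closure of $N/N_1$ has unipotent identity component, and the first case applies again.

Each step preserves fullness. The last assertion therefore follows from Theorem \ref{thm:sat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We use the following results of Margulis on a higher rank lattice $\Sigma\le L$, see \cite{Margulis} and \cite[Chapter 16]{Morris}. The abelianization of $\Sigma$ is finite. For any real representation $\varphi$ of $\Sigma$, the Zariski closure of the image has semisimple identity component. After passage to a finite cover of $L$ and a subgroup of finite index, there are a continuous representation $\hat\varphi$ of $L$ and a compact group $C$ centralizing $\hat\varphi(L)$ such that $\varphi(s)\in\hat\varphi(s)C$ for all $s$.

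It follows that an integral image of $\Sigma$ is a lattice in the real points of its Zariski closure, and hence is arithmetic in that closure. For a finite product of higher rank lattices, the closures of the factors commute. By AR1, an integral image of such a product is again arithmetic in a group with semisimple identity component.

It suffices to verify M3 for $\Lambda$. Passing to finite index, we assume that its closure $\cG$ is connected and that $\Lambda/P$ is a product of higher rank lattices, with $P$ polycyclic-by-finite. Let $\cP$ be the closure of $P$. Then $\cG/\cP$ is semisimple, so $\cP^\circ$ is the solvable radical $\cR$. Moreover $[\Lambda,\Lambda]\le\cD$ has arithmetic image in $\cG/\cP=\cD/(\cD\cap\cP)$. The identity component of $\cD\cap\cP$ is the unipotent group $[\cG,\cR]$, and $[\Lambda,P\cap\cR]$ is Zariski-dense in it. By AR2 and AR3, $\Lambda\cap\cD$ is arithmetic in $\cD$.
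\end{proof}

\section{The arithmeticity of $\Aut(\Gamma)$}\label{sec:aut}

Until the final subsection we assume $\tau_\Gamma=1$ and use the notation of Section \ref{sec:hull}. Put $\fh=\Lie\bH$, $\ft=\Lie\bT$ and $\mu=\bH/\bH^\circ=\bS/\bT$. We identify vector groups with their Lie algebras.

\subsection{The natural model}

The finite group $\mu$ acts on the commutative group
\[
\bE=\bH^\circ/\bF=\bT\times(\fu/\ff).
\]
This group is the almost direct product of $(\bE^\mu)^\circ$ and $\bE'=[\mu,\bE]=\bT'\times V$. Let $\Delta=(\Gamma\cap\bH^\circ)/F$. It is a $\mu$-invariant, integral and Zariski-dense subgroup of $\bE$. Put $\Delta'=[\mu,\Delta]\le\bE'$. Then $\Delta^\mu\Delta'$ has finite index in $\Delta$.

\begin{lemma}\label{lem:ranks}
The group $\Delta'$ has rank $\dim V$ and projects injectively to $\bT'$. The group $\bT'(\ZZ)$ has rank $\rank_\RR\bT'$. In particular, \eqref{eq:ineq} holds.
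\end{lemma}

\begin{proof}
The rank of $\Delta$ is $h(\Gamma)-h(F)=\dim\fu/\ff$, and its projection spans $\fu/\ff$. Hence $\Delta\otimes\CC\cong\fu/\ff$ as $\mu$-modules, which gives the rank of $\Delta'$. Injectivity follows from $\Gamma\cap\bU=F$.

A $\QQ$-character of $\bT$ maps the projection of $\Delta$ onto an integral, hence finite, subgroup of $\QQ^*$. By density the character is trivial. So $\bT$ and its subtorus $\bT'$ are $\QQ$-anisotropic, and AR4 applies.
\end{proof}

Let $\cG$ be the Zariski closure of $\Aut(\Gamma)$ in $\Aut_a(\bH)$. It contains $\Inn_{\bH}$ as a normal subgroup. Let $\cI=\Inn_{\bH^\circ}$, and let $\cA$ be the identity component of the Zariski closure of $A$. Both are normal in $\cG$, and H3 gives
\[
\cG^\circ=\cA\cdot\cI .
\]
Note that $\cA$ may be smaller than $\cB^\circ$. Put $\cQ=\cG^\circ/\cA$, and let $j:\bH^\circ\to\cQ$ be the surjection induced by $h\mapsto\Inn_h$.

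\begin{lemma}\label{lem:Q}
The map $j$ factors through $\bE$ and restricts to an isogeny $\bE'\to\cQ$. The image of $\Aut(\Gamma)\cap\cG^\circ$ in $\cQ$ is commensurable with $j(\Delta')$. The inclusion $\Aut(\Gamma)\to\cG(\QQ)$ is a model.
\end{lemma}

\begin{proof}
Since $\Inn_F\le A$, we have $j(\bF)=1$. If $\Inn_h\in\cA\le\cB$, then $h$ is central modulo $\bF$. So the kernel of $j$ on $\bE$ lies in $\bE^\mu$.

Conversely, the elements of $\Gamma$ lying over $\Delta^\mu$ induce automorphisms in $A$. Hence $j(\Delta^\mu)$ is finite. The norm $e\mapsto\prod_{s\in\mu}s(e)$ maps $\bE$ onto $(\bE^\mu)^\circ$ and $\Delta$ into $\Delta^\mu$. By density, $j$ is trivial on $(\bE^\mu)^\circ$. This proves the first assertion. The second follows because $A\cdot\Inn_\Gamma$ has finite index in $\Aut(\Gamma)$.

As $\cQ$ is commutative, $[\cG^\circ,\cG^\circ]\le\cA$. By H3, $A\cap\cA$ is arithmetic in $\cA$. This gives M3, while M1 and M2 hold by H2.
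\end{proof}

\subsection{The centre of the Zariski closure}

\begin{proposition}\label{prop:centre}
The image of $Z(\cG^\circ)^\circ$ in $\cQ$ is $j(V_0)$.
\end{proposition}

\begin{proof}
We compare Lie algebras. Since $\bU$ contains its centralizer, the centre of $\bH$ has Lie algebra $\fz$. Thus $\Lie\cI=\fh/\fz$. On this ideal of $\fg=\Lie\cG$, the adjoint action of $\cG$ is the one induced by its action on $\bH$.

We first reduce to inner automorphisms. The group $\bS$ acts on $\fg$ through $\Inn_{\bS}$, and it preserves the centre $\fg^{\cG^\circ}$. It acts trivially on $\fg/\Lie\cI$, because $\Inn_{\bH}$ is normal in $\cG$. By Lemma \ref{lem:Q} it has no non-zero fixed vector in $\Lie\cQ$. Hence the image of $\fg^{\cG^\circ}$ in $\Lie\cQ$ is the image of $[\bS,\fg^{\cG^\circ}]\subseteq\fh/\fz$. It therefore equals
\[
dj\big((\fh/\fz)^{\cG^\circ}\big).
\]

Next we replace $\cG^\circ$ by the larger group $\tilde\cG=\cB^\circ\cdot\cI$. The Zariski-dense subgroup $\cB^\circ(\QQ)$ of $\cB^\circ$ commensurates $A$, so $\cA$ is normal in $\cB^\circ$. By AR3, $\cA$ contains the unipotent radical of $\cB^\circ$. Consequently $\cG^\circ$ is normal in $\tilde\cG$ with reductive quotient, and $(\fh/\fz)^{\cG^\circ}$ is a completely reducible $\tilde\cG$-module. The map $dj$ vanishes on $\ff$, and $\tilde\cG$ acts trivially on $\fh/\ff$. So $dj$ kills every non-trivial irreducible summand of this module. Decomposing once more under $\bS$, we obtain
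\[
dj\big((\fh/\fz)^{\cG^\circ}\big)=dj\big((\fh/\fz)^{\tilde\cG}\big)=dj\big([\bS,(\fh/\fz)^{\tilde\cG}]\big).
\]

Finally we compute the last space. Since $\bS$ fixes $\fz$, we may identify $[\bS,\fh/\fz]$ with $[\bS,\fh]$. Extend the elements of $\fd$ by zero on $\ft$. By H4, an element $x\in[\bS,\fh]$ is fixed by $\tilde\cG$ modulo $\fz$ if and only if
\begin{equation}\label{eq:fixed}
[x,\fh]\subseteq\fz\qquad\text{and}\qquad Dx\in\fz\ \text{ for all }D\in\fd .
\end{equation}
All elements of $\fc$ satisfy \eqref{eq:fixed}.

Conversely, \eqref{eq:fixed} gives $(\ad x)^2=0$. The semisimple part of $x$ then centralizes $\fu$, so it is zero by H1. Thus $x\in\fu$. From $[\ft,x]\subseteq\fz\subseteq\fu^{\bT}$ we get $x\in\fu^{\bT}$. As $D$ commutes with $\bS$, we have $Dx\in[\bS,\fu]\cap\fz=0$. Hence $x\in\fc$.

The Lie algebra of the image is therefore $dj(\fc)=dj(V_0)$.
\end{proof}

\subsection{Proofs of the main results}

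\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\tau_\Gamma=1$. Apply Lemma \ref{lem:test} with $\cN=\cA$. By Lemma \ref{lem:Q} and Proposition \ref{prop:centre}, the natural model is full if and only if the image of $\Delta'$ is arithmetic in
\[
\bT'\times(V/V_0).
\]
This image is integral, and it has rank $\dim V$ by Lemma \ref{lem:ranks}. By the same lemma, the arithmetic subgroups of $\bT'\times(V/V_0)$ are finitely generated abelian groups of rank
\[
\rank_\RR\bT'+\dim V-\dim V_0=\dim V+\delta(\Gamma).
\]
So the model is full exactly when $\delta(\Gamma)=0$.

For general $\Gamma$, compose $\Aut(\Gamma)\to\Aut(\Gamma/\tau_\Gamma)$ with the natural model of the latter group. By H5 this gives a model of $\Aut(\Gamma)$, which again is full exactly when $\delta(\Gamma)=0$. Theorem \ref{thm:sat} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
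We have just seen that $\Aut(\Gamma)$ is saturated. Apply Proposition \ref{prop:quot} and Theorems \ref{thm:sat} and \ref{thm:main}.
\end{proof}

The arithmeticity of $\Out(\Gamma)$ fits into this scheme. That group is saturated by Proposition \ref{prop:quot}. By H3 and H5 it is commensurable with a quotient of an arithmetic group by a polycyclic-by-finite normal subgroup. Proposition \ref{prop:quot} and Theorem \ref{thm:sat} thus recover \cite[Theorem 1.1]{BG} from the structure theory of that paper.

\section{Invariance and computation of the defect}\label{sec:inv}

\subsection{Profinite completions}

Let $\Gamma_1,\Gamma_2$ be polycyclic-by-finite groups with a common profinite completion $\hat\Gamma$. Let $\bH_i$ be the hull of $\Gamma_i/\tau_{\Gamma_i}$, with subgroups $\bU_i,\bF_i,\bT'_i$. The image of $\Gamma_i$ in $\bH_i(\QQ)$ is integral. For every prime $p$ we therefore obtain a continuous homomorphism $\psi_{i,p}:\hat\Gamma\to\bH_i(\QQ_p)$.

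\begin{lemma}\label{lem:local}
For every prime $p$ there is an isomorphism $\bH_1\to\bH_2$ over $\QQ_p$ which carries $\psi_{1,p}$ to $\psi_{2,p}$ and $\bF_1$ to $\bF_2$.
\end{lemma}

\begin{proof}
Let $\cK\le\bH_1\times\bH_2$ be the Zariski closure over $\QQ_p$ of the image of $\hat\Gamma$. It is also the closure of the image of either $\Gamma_i$, and it projects onto both factors. Its unipotent radical $\cK_u$ maps onto $\bU_i$.

The unipotent part of the closure of a cyclic group has dimension at most one. Following a subnormal series with cyclic or finite factors, we get $\dim\cK_u\le h(\Gamma_i)=\dim\bU_i$. So $\cK_u\to\bU_i$ is an isomorphism for $i=1,2$.

The kernel of $\cK\to\bH_1$ is normal and meets $\cK_u$ trivially, so it centralizes $\cK_u$. It embeds in $\bH_2$, where it centralizes $\bU_2$. By H1 it is unipotent. Hence it lies in $\cK_u$ and is trivial. By symmetry, $\cK$ is the graph of an isomorphism.

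Let $F_i\le\Gamma_i$ be the preimage of $\bU_i$, and let $\gamma\in F_1$. By what we have shown, $\psi_{2,\ell}(\gamma)\in\bU_2(\QQ_\ell)$ for every prime $\ell$. The group $\Gamma_2/F_2$ is an integral subgroup of $\bH_2/\bU_2$. By AR5, applied to its subgroups of finite index, its profinite completion injects into $\prod_\ell(\bH_2/\bU_2)(\QQ_\ell)$. So $\gamma$ lies in the closure of $F_2$ in $\hat\Gamma$, and $\psi_{2,p}(\gamma)\in\bF_2(\QQ_p)$. The isomorphism thus maps $\bF_1$ into $\bF_2$, and by symmetry onto it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prof}]
The number $\dim V_0$ depends only on the pair $(\bH,\bF)$, and it does not change under field extensions. By Lemma \ref{lem:local} it is the same for $\Gamma_1$ and $\Gamma_2$.

The torus $\bT'_i$ is isomorphic to $[\bH_i,\bH_i^\circ]\bU_i/\bU_i$. Hence $\bT'_1$ and $\bT'_2$ are isomorphic over every $\QQ_p$. Their rational character modules are representations of a finite Galois group over $\QQ$, with equal traces on all unramified Frobenius elements. By Chebotarev's theorem these representations are isomorphic. The real rank is the dimension of the fixed space of complex conjugation, so $\rank_\RR\bT'_1=\rank_\RR\bT'_2$.
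\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
From a finite presentation one can compute $h(\Gamma)$ and generators of $\Fitt(\Gamma)$, see \cite{BCRS}. One can also compute equations for the Zariski closure of a group generated by finitely many rational matrices, see \cite{DJK}.

Enumerate the homomorphisms $\rho:\Gamma\to\GL(n,\ZZ)$, for all $n$. For each, compute the closure $\bH$ of the image. As $\bH^\circ$ is solvable, the unipotent radical $\bU$ is cut out by $(g-1)^n=0$. By elimination theory we can test whether $\dim\bU=h(\Gamma)$ and whether $\bU$ contains its centralizer. By H1, some $\rho$ passes both tests.

For such a $\rho$, the inequality $\dim\bU\le h(\rho(\Gamma))$ shows that $\ker\rho$ is finite. A finite normal subgroup of $\rho(\Gamma)$ centralizes $\bU$, so it is trivial. Hence $\ker\rho=\tau_\Gamma$ and $\bH$ is the hull. By H5, $\bF$ is the closure of $\rho(\Fitt(\Gamma))$.

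Next enumerate the finite subsets of $\bH(\QQ)$ until one generates a group whose closure $\bS$ is a complement to $\bU$. This search ends, because the projection of $\rho(\Gamma)$ to a complement is finitely generated and Zariski-dense.

Now $\fz$, $\fd$, $\fc$ and $\Lie\bT'=[\bS,\ft]$ are found by linear algebra over $\QQ$. Finally, $\rank_\RR\bT'$ is the dimension of the set of matrices in $(\Lie\bT')(\RR)$ whose eigenvalues are all real. It is computable by quantifier elimination over $\RR$.
\end{proof}

\section{Examples}\label{sec:examples}

If $V=0$, then $\Delta^\mu$ has finite index in $\Delta$. By density, $\mu$ then acts trivially on $\bT$, so $\bT'=1$ and $\delta(\Gamma)=0$. This accounts for the sufficient condition of \cite[Theorem 1.9]{BG}. We now consider groups with $V\ne0$.

\subsection{Semi-direct products}

Let $Q\le\GL(n,\ZZ)$ be abelian-by-finite and consist of semisimple matrices. The identity component of its Zariski closure $\bS$ is a torus $\bT$. Put $Q_0=Q\cap\bT$ and $\mu=Q/Q_0$.

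\begin{proposition}\label{prop:semi}
The group $\Aut(\ZZ^n\rtimes Q)$ is arithmetic if and only if both of the following hold:
\begin{itemize}
\item[a)] $[Q,Q_0]$ is an arithmetic subgroup of the torus $[\bS,\bT]$.
\item[b)] The $\mu$-modules $Q_0\otimes\QQ$ and $(\QQ^n)^{Q_0}$ have no non-trivial irreducible constituent in common.
\end{itemize}
\end{proposition}

\begin{proof}
Since $H^2(\mu,Q_0\otimes\QQ)=0$, the natural map $Q_0\to Q_0\otimes\QQ$ extends to a derivation $d$ of $Q$. The map $(v,q)\mapsto(v,d(q),q)$ embeds $\ZZ^n\rtimes Q$ in
\[
\bH=\big(\CC^n\times(Q_0\otimes\CC)\big)\rtimes\bS .
\]
The image is Zariski-dense, because its closure contains the semisimple and the unipotent parts of the images of the elements of $Q_0$. Moreover $\bS$ acts faithfully on $\CC^n$. By H1, $\bH$ is the hull.

So $\fu$ is abelian, $\ff=\CC^n$, and $V=[Q,Q_0]\otimes\CC$. Condition a) says that $\dim V=\rank_\RR\bT'$. Further, $\fd$ consists of all $\bS$-equivariant linear maps $\fu\to\ff$. Hence $V_0$ is the sum of those isotypic components of $V$ whose types do not occur in $\ff^{\bT}$. Condition b) says that $V_0=V$.
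\end{proof}

Let $D_\infty=\langle a,t\mid t^2=(at)^2=1\rangle$. Let $M_2=\ZZ[\sqrt2]$ and $M_3=\ZZ[\sqrt3]$. On these rings let $a$ act as multiplication by $3+2\sqrt2$ and $2+\sqrt3$ respectively, and let $t$ act by Galois conjugation. Let $\ZZ_\pm$ denote $\ZZ$ with $a$ acting trivially and $t$ acting by $\pm1$.

For the modules $M$ in the table below, $V$ is the sign representation. The torus $\bT'$ is the norm one torus of $\QQ(\sqrt2)$ if $M_3$ is absent. Otherwise it is the product of the two norm one tori, since the two units are multiplicatively independent. For $\Gamma=M\rtimes D_\infty$ we find:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & $\dim V_0$ & $\dim V$ & $\rank_\RR\bT'$ & $\Aut(\Gamma)$ arithmetic\\
\hline
$M_2\oplus\ZZ_+$ & 1 & 1 & 1 & yes\\
$M_2\oplus\ZZ_-$ & 0 & 1 & 1 & no\\
$M_2\oplus M_3$ & 1 & 1 & 2 & no\\
\hline
\end{tabular}
\end{center}
The first group is not covered by \cite[Theorem 1.9]{BG}. The second is one of the groups of \cite[Theorem 1.2]{BG}. The last two rows show that the two inequalities in \eqref{eq:ineq} are independent.

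\subsection{Small Hirsch length and finite extensions}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
i) We may assume $V\ne0$, so that $\bT\ne1$ by \eqref{eq:ineq}. The torus $\bT$ acts faithfully on $\fu$ and trivially on $\fu/\ff$, hence faithfully on $\ff$. It acts there with determinant one, because it is $\QQ$-anisotropic. As $\dim\fu\le3$, we conclude that $\dim\ff=2$ and $V=\fu/\ff$. Also $\bT$ is one-dimensional, with two distinct non-zero weights on $\ff$.

Thus $\fu^{\bT}$ is a line $\CC x$ which maps onto $V$. The nilpotent map $\ad x$ preserves the three weight lines of $\fu$, so it vanishes. For $D\in\fd$ we have $Dx\in\ff^{\bT}=0$. Hence $\dim V_0=1$, and $\delta(\Gamma)=0$.

ii) A group commensurable with a nilpotent group has $\bT=1$, and hence defect zero. Suppose that $\Gamma$ is not nilpotent-by-finite. Choose a torsion-free subgroup $\Gamma_0$ of finite index with connected hull $\bH_0$. Put
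\[
\Gamma_1=(\Gamma_0\times\Gamma_0\times\ZZ)\rtimes\langle\sigma\rangle,
\]
where the involution $\sigma$ interchanges the first two factors and inverts the third. The hull of $\Gamma_1$ is $(\bH_0\times\bH_0\times\CC)\rtimes\langle\sigma\rangle$. For this group, $V$ is the antidiagonal in $(\fu_0/\ff_0)^2$. It is non-zero, and $\sigma$ acts on it by $-1$.

Let $e\in\ff$ span the Lie algebra of the third factor. It is central in $\fu$, and $\sigma e=-e$. Let $x\mapsto\bar x$ be the equivariant projection $\fu\to V$. For every linear form $\lambda$ on $V$, the map $x\mapsto\lambda(\bar x)e$ belongs to $\fd$. By \eqref{eq:c} this forces $V_0=0$. So $\delta(\Gamma_1)\ge\dim V>0$, and $\Aut(\Gamma_1)$ is not arithmetic.
\end{proof}

\end{document}
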